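\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Unavoidable isometric circles in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Carnot group of rank two that contains an isometrically embedded circle for \emph{every} subFinsler norm. It has a lattice $\Gamma$, a torsion-free nilpotent group on two generators, such that no geodesic space quasi-isometric to $\Gamma$ is strongly shortcut. In particular, a nilpotent group can fail to be strongly shortcut for all of its finite generating sets.
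\end{abstract}

\tableofcontents

\section{Introduction}

We address the following question: can the norm on a Carnot group always be chosen so that the group contains no isometric copy of a circle? Circles carry their length distance, so an isometric circle is a loop all of whose halves are length-minimizing.

The question comes from geometric group theory. By a theorem of Hoda \cite{Hod24}, a geodesic space is \emph{strongly shortcut} exactly when none of its asymptotic cones contains an isometric circle. A finitely generated group is strongly shortcut when at least one of its Cayley graphs is. This weak form of nonpositive curvature holds for hyperbolic, CAT(0), Coxeter, and discrete Heisenberg groups, see \cite{Hod22,Hod24}. The asymptotic cones of a nilpotent group are subFinsler Carnot groups \cite{Pan83}, and a change of generators changes the norm. So, to decide whether all nilpotent groups are strongly shortcut, one has to consider all norms.

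Several results suggested that such circles do not exist. There are none in finite-dimensional normed spaces \cite[Lemma~1.7]{Cre}. Le Donne and Paddeu \cite{LP} proved that nonconstant normal curves in subFinsler Carnot groups never close up, and they raised the problem of excluding geodesic loops and isometric circles. Cashen, Hoda, and Woodhouse \cite{CHW} record the conjecture that no asymptotic cone of a group of polynomial growth contains an isometric circle. Outside polynomial growth, simply connected cones with isometric circles were found in \cite{CHW} and by Hoda and Riley \cite{HR}. Each of these examples concerns one generating set, and in \cite{HR} the circles disappear when the generators are changed. Recently, Wheeler \cite{Whe} found a closed geodesic for a particular Riemannian metric on a simply connected nilpotent group.

We show that circles can be present no matter how the norm is chosen. No smoothness or strict convexity of the norm is assumed.

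\begin{teo}[Circles for every norm]\label{t main}
There exist a Carnot group $G$ of rank two and a closed horizontal curve $w$ in $G$ with the following property. For every norm on the first stratum there is an automorphism $A$ of $G$ such that $A\circ w$, parametrized by arc-length, is an isometric embedding of a circle. Moreover, $G$ has a lattice $\Gamma$ generated by two elements.
\end{teo}

Because it holds for all norms, the obstruction survives every quasi-isometry.

\begin{teo}[A quasi-isometry class with no strongly shortcut space]\label{t qi}
Let $\Gamma$ be the torsion-free nilpotent group of Theorem~\ref{t main}. Every asymptotic cone of every Cayley graph of $\Gamma$ contains an isometric circle. No geodesic metric space quasi-isometric to $\Gamma$ is strongly shortcut. In particular, neither $\Gamma$ nor any group quasi-isometric to it is strongly shortcut.
\end{teo}

We stress that all asymptotic cones of $\Gamma$ are contractible. Hence simple connectivity of all cones does not imply that a group is strongly shortcut, not even up to quasi-isometry; compare \cite[Section~1]{CHW}. Dilating the circle, one also sees that for every norm $G$ has periodic geodesics of every length. By \cite{LP}, these are not normal curves. The step of $G$ comes from a compactness argument, and we have no explicit bound for it.

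\subsection{The basic case of a straight segment}\label{s basic}
The mechanism that makes our curves minimizing is already visible for a segment. It is in the spirit of Montgomery \cite{Mon} and Liu and Sussmann \cite{LS}. Let $\eta=(x,y)$ be a plane curve from $(0,0)$ to $(\Lambda,0)$, parametrized by Euclidean arc-length $\sigma$, such that $\int y^2\,\df x=0$. Set $I:=\int y^2\,\df\sigma$ and $B:=\max|y|$, and assume $B>0$. Since $y$ is $1$-Lipschitz, $I\geq \frac23B^3$. Therefore
\[
\operatorname{length}(\eta)-\Lambda=\int(1-\dot x)\,\df\sigma\geq \frac1{B^2}\int y^2(1-\dot x)\,\df\sigma=\frac{I}{B^2}\geq \Big(\frac23\Big)^{2/3}I^{1/3}.
\]
So leaving the axis costs at least a multiple of $I^{1/3}$. In Section~\ref{s local} the axis is replaced by a singular algebraic curve $\{P=0\}$, the function $y$ by $P$, and the Euclidean norm by a general one. Leaving the curve may then save some length, but we show that the saving is at most a multiple of $I^{7/20}$. For the Euclidean norm, minimizers lying over a singular plane curve were studied in \cite{CJ,RSS}.

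\subsection{The strategy of the proof}
We use groups on which $\GL_2(\R)$ acts by automorphisms, so that only a compact family of norms has to be considered. The price is that the loop must remain closed under every linear map. For this reason we work with central directions $v_1,\dots,v_M$ of a free Carnot group $X$ that are fixed by $\SL_2(\R)$.

We build a closed horizontal curve $\gamma$ in $X$ that touches each translate $\gamma+v_j$ tangentially, with opposite direction. The $2^M$ translates of $\gamma$ by the subset sums of the $v_j$, oriented alternately, then fit together like gears. The loop $w$ runs once through all of them. Modulo any one of the lines $\R v_j$ the gears cancel in pairs; such configurations are classical in discrete tomography, see \cite{Lor}. Hence $w$ stays closed in the Carnot group $G_s$ that records the integrals of all polynomial $1$-forms of degree at most $s$ on the quotients $X/\R v_j$.

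When the forms of all degrees are recorded, a calibration built from a flow on the cube $\{0,1\}^M$ shows that every half of $w$ is minimizing, and it identifies all minimizers. The estimate of Section~\ref{s basic} shows that near each minimizer finitely many forms suffice. Compactness then gives one degree $s$ that works for all halves and all norms.

\subsection{Organization of the paper}
Section~2 collects facts on norms and on strongly shortcut spaces, defines the groups $G_s$, and explains how to prescribe the end-point of the lift of a plane curve. Section~3 contains the construction of the loop and the proofs of the two theorems. In Section~4 we give examples of every rank, and we show that the automorphism in Theorem~\ref{t main} cannot be omitted.

\section{Preliminaries}
\subsection{SubFinsler Carnot groups of rank two}
We refer to \cite{LD} for the general theory. Let $V:=\R^2$, with Euclidean norm $|\cdot|$. A \emph{Carnot group of rank two} is a simply connected Lie group whose Lie algebra is stratified with first stratum $V$. We identify it with its Lie algebra by the exponential map. The group then projects linearly onto the plane $V$, and multiplying by a central element amounts to adding it.

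A Lipschitz plane curve has a unique horizontal lift from each point above its initial point. For a horizontal curve $\eta$ we write $\dot\eta\in V$ for its control, that is, the velocity of its projection. A norm $\|\cdot\|$ on $V$ defines the length $\ell(\eta):=\int\|\dot\eta\|$ and the associated Carnot-Carath\'eodory distance. On bounded sets, the lift is a Lipschitz function of the control, from $L^1$ to $C^0$, and the coordinates are Lipschitz functions for the Carnot-Carath\'eodory distance.

We call a norm \emph{normalized} if $\frac12|v|\leq\|v\|\leq|v|$ for all $v\in V$. For each Euclidean unit vector $T$ we fix a sub-differential $\theta(T)$ of the norm at $T$, so that
\[
\theta(T)T=\|T\|\qquad\text{and}\qquad \theta(T)v\leq\|v\|,\quad\forall v\in V.
\]
As $T$ turns once, $\theta(T)$ moves monotonically once around the dual unit sphere. So for a normalized norm $\theta$ has total variation at most $2\pi$.

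\begin{lemma}\label{l norms}
For every finite set $\Phi$ of unit vectors there is a constant $C_\Phi$ with the following property. After a linear change of coordinates, every norm on $V$ is normalized and, for all $R>0$, the variation of $\theta$ on the arc of radius $R$ around any point of $\Phi$ is at most $C_\Phi R$.
\end{lemma}
\begin{proof}
By John's theorem we may assume that the norm is normalized. By the Hardy-Littlewood inequality, the maximal function of the variation measure of $\theta$ exceeds $\lambda$ on a set of measure at most $C/\lambda$, with $C$ universal. If $\lambda$ is large in terms of the cardinality of $\Phi$, some rotation of $\Phi$ avoids this set.
\end{proof}

\subsection{Strongly shortcut spaces}
We only need the following characterization. An \emph{$n$-gon of side $\lambda$} is a set of $n$ equally spaced points on a circle of length $n\lambda$, with the induced distance.

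\begin{teo}[{\cite[Theorem~A]{Hod24}}]\label{t hoda}
For a geodesic metric space the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item it is not strongly shortcut;
\item for all $n$ and all $K>1$, it contains $K$-biLipschitz copies of $n$-gons of arbitrarily large side;
\item one of its asymptotic cones contains an isometric circle.
\end{enumerate}
\end{teo}

\subsection{The groups $G_s$}
Let $X$ be the free Carnot group of rank two and step $10$. We extend $|\cdot|$ to a Euclidean norm on $X$ for which the strata are orthogonal. The group $\GL(V)$ acts on $X$ by automorphisms. Let $Y$ be the space of vectors of the last stratum that are fixed by $\SL(V)$. It is central and defined over $\mathbb{Q}$, and $A\in\GL(V)$ acts on it by the scalar $(\det A)^5$. Its dimension is the difference between the dimensions of the components of bidegree $(5,5)$ and $(6,4)$ of the free Lie algebra. By Witt's formula,
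\[
\dim Y=\tfrac1{10}(252-2)-\tfrac1{10}(210-10)=5.
\]

Fix nonzero rational vectors $v_1,\dots,v_M\in Y$, and let $\pi_j:X\to X/\R v_j$ be the projections. For $s\geq 10$, let $\cP_s$ be the span of the polynomials on $X$ of weighted degree less than $s$ that factor through one of the $\pi_j$. This finite-dimensional space is invariant under left translations and under $\GL(V)$.

\begin{defi}
Two horizontal curves $\eta,\eta'$ in $X$ are \emph{$s$-equivalent} if they have the same initial point, the same final point, and
\begin{equation}\label{e equiv}
\int q(\eta)\,\dot\eta=\int q(\eta')\,\dot\eta',\qquad\forall q\in\cP_s.
\end{equation}
They are \emph{$\infty$-equivalent} if they are $s$-equivalent for all $s$.
\end{defi}
Compactly supported measures are determined by their moments. So for $\infty$-equivalent curves \eqref{e equiv} holds for every bounded Borel function $q$ that factors through some $\pi_j$. The next construction is a version of the Magnus embedding \cite{Mag}.

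\begin{lemma}\label{l group}
For each $s\geq10$ there is a Carnot group $G_s$ of rank two, with a homomorphism onto $X$ that is the identity on $V$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item two horizontal curves in $G_s$ from the same point have the same final point if and only if their projections to $X$ are $s$-equivalent;
\item every element of $\GL(V)$ extends to an automorphism of $G_s$;
\item $G_s$ has a lattice generated by two elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ev_x\in\cP_s^*$ be the evaluation at $x\in X$. The group $X$ acts linearly on $\cP_s^*$ by $x\cdot\ev_{x'}=\ev_{xx'}$. Form the semidirect product $(\cP_s^*\otimes V)\rtimes X$. The group $\GL(V)$ acts on it by automorphisms, and the scalar matrices define a positive grading. In particular it is nilpotent.

The vectors $(\ev_0\otimes v,v)$, for $v\in V$, form a $\GL(V)$-equivariant copy of $V$ in degree one. Let $G_s$ be the connected subgroup that they generate. It is a Carnot group and satisfies (ii). The horizontal curve from $(a,x)$ above a curve $\eta:[0,1]\to X$ ends at $(a+\int\ev_{\eta}\otimes\dot\eta,\ \eta(1))$, which gives (i). The structure constants are rational, so the standard basis of $V$ generates a lattice, see \cite[Chapter~II]{Rag}.
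\end{proof}

\subsection{Flexible arcs}
For a plane arc $\kappa$, let $S(\kappa)\in X$ be the end-point of the lift of $\kappa-\kappa(0)$ that starts at the identity. The component of $S$ in the $i$-th stratum is a continuous homogeneous polynomial of degree $i$ on the space $W^{1,1}$ of arcs.

\begin{defi}
A smooth arc $\kappa$ is \emph{flexible} if there is a finite-dimensional space $\Xi$ of smooth variations, supported in the interior of its domain, such that $\xi\mapsto S(\kappa+\xi)$ is a local diffeomorphism at $0$ from $\Xi$ to the coset $S(\kappa)[X,X]$.
\end{defi}

\begin{lemma}\label{l prescribe}
Let $\kappa$ be a smooth immersed plane arc, and let $D$ be an open disc that meets it in a single embedded sub-arc. Let $x\in S(\kappa)[X,X]$. Then $\kappa$ can be modified inside $D$ to a smooth immersed arc $\kappa'$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S(\kappa')=x$;
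\item the new multiple points are transversal double points, and the loop cut off at each of them has nonzero signed area;
\item inside $D$, the arc $\kappa'$ has a flexible sub-arc that contains no multiple point.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that any smooth arc $\kappa_1$ becomes flexible after an arbitrarily small smooth perturbation. The usual proof of Chow's theorem gives a polygonal arc at which $\df S$ is onto. Closing it up and approximating in $W^{1,1}$, we obtain a flexible loop $\kappa_2$ that is supported in the interior of its domain, with a space of variations $\Xi$. The Jacobian determinant at $0$ of $\xi\mapsto S(\kappa_1+\lambda\kappa_2+\xi)$ is a polynomial in $\lambda$. By homogeneity, its leading coefficient is the Jacobian determinant for $\kappa_2$. So it vanishes for only finitely many $\lambda$.

Now take disjoint discs $D_1,D_2\subset D$, each meeting $\kappa$ in a single sub-arc. Make a sub-arc in $D_1$ flexible, keeping it embedded. Every small element of $[X,X]$ is the value of $S$ on a short loop, and every element of $[X,X]$ is a power of a small one. So we can insert a Lipschitz loop contained in $D_2$ to obtain (i). Approximate the part of the arc in $D_2$, in $W^{1,1}$, by a generic smooth immersion. This gives (ii) and changes $S$ as little as we like. Finally, correct the error along the flexible arc in $D_1$. This does not affect (ii), and flexibility is an open condition.
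\end{proof}

\section{Proof of main results}
For $M\geq3$ we set $Q:=\{0,1\}^M$ and $N:=2^M$. We regard $Q$ as a graph whose edges in direction $j$ are the pairs $\{k,k\oplus e_j\}$, where $\oplus$ is addition modulo $2$. Given a curve $\gamma$ in $X$ and vectors $v_1,\dots,v_M\in Y$, we write
\[
k\cdot v:=\sum_jk_jv_j,\qquad \gamma_k:=\gamma+k\cdot v,\qquad\varepsilon_k:=(-1)^{k_1+\dots+k_M}.
\]
Since $Y$ is central, $\gamma_k$ is horizontal whenever $\gamma$ is, and it has the same control.

\subsection{The gears}

\begin{prop}\label{p gear}
There is a constant $C_0$ such that for every $M\geq3$ there exist rational vectors $v_1,\dots,v_M\in Y$, a smooth closed plane curve $c$ parametrized by Euclidean arc-length, a lift $\gamma$ of $c$ to $X$, and a polynomial $P$ on the plane, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The image of $c$ is a connected component of $\{P=0\}$. The multiple points of $c$ are finitely many transversal double points, called \emph{nodes}, and $M$ double points $c(a_j)=c(b_j)$, called \emph{contacts}. At a contact $\dot c(a_j)=-\dot c(b_j)$, and both branches are graphs of order $O(x^4)$ over the common tangent line. At simple points $\df P\neq0$. Near a parameter $t_*$ of a double point, $|\df P(c(t))|$ is at least a positive multiple of $|t-t_*|^\nu$, where $\nu=1$ at nodes and $\nu=4$ at contacts.
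\item The curve $\gamma$ is closed, and $\gamma(b_j)=\gamma(a_j)+v_j$. If $\gamma(t)-\gamma(t')\in Y$, then either $t=t'$ or $\{t,t'\}=\{a_j,b_j\}$ for some $j$.
\item For $i\neq j$ and $m\in\{-2,\dots,2\}^M$, the vectors $v_i,v_j,m\cdot v$ are linearly independent unless $m$ is supported in $\{i,j\}$.
\item For every Lipschitz function $h$ on the parameter circle with $h(0)=0$ there is a function $f:X\to\R$ such that
\[
\sum_{k\in Q}\varepsilon_k\,f\circ\gamma_k=h\qquad\text{and}\qquad\Lip f\leq M^{C_0}(3/4)^M\Lip h,
\]
where $X$ carries the Carnot-Carath\'eodory distance of the Euclidean norm.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof, $\mathsf a\lesssim\mathsf b$ means $\mathsf a\leq M^C\mathsf b$ with $C$ independent of $M$.

\emph{Step 1: one contact.} Take a smooth arc $\kappa$ from $(0,0)$ to $(1,0)$, shaped like a letter $\Omega$ with a pinched neck. Namely, it runs along the horizontal axis near its ends, otherwise lies in $(0,1)\times(-\frac12,\frac12)$, and has a single double point $\kappa(a)=\kappa(b)$ with $a<b$. There, in suitable Cartesian coordinates, its branches are $y=\pm x^4$, and they have opposite directions.

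Apply Lemma~\ref{l prescribe} in two small discs, one on the loop $\kappa|_{[a,b]}$ and one after it. We can then assume that $S(\kappa|_{[a,b]})$ is the identity and that $S(\kappa)$ is the value of $S$ on the unit horizontal segment. Moving the two flexible arcs, we obtain $r>0$ and a smooth family of arcs $\kappa_u$, for $u\in Y$ with $|u|\leq r$, such that
\[
\kappa_0=\kappa,\qquad S(\kappa_u|_{[a,b]})=u,\qquad S(\kappa_u)=S(\kappa).
\]
We take $r$ so small that all $\kappa_u$ have the same multiple points and the two arcs remain flexible. The areas at the nodes are nonzero. Hence, modulo $Y$, the lift of $\kappa_u$ is an immersion whose only multiple point is the contact.

\emph{Step 2: the vectors.} Choose $u_1,\dots,u_M$ independently and uniformly in the ball of radius $r$ of $Y$. Since $\dim Y=5$, for each nonzero $m\in\{-2,\dots,2\}^M$ the probability that $|m\cdot u|\leq r(2/3)^M$ is at most $(2/3)^{5M}$. We have $5(2/3)^5<1$, and the independence conditions in (c) hold almost surely. All these conditions are open, so we can choose rational $u_j$ such that $v_j:=M^{-10}u_j$ satisfy (c) and
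\begin{equation}\label{e dioph}
(2/3)^M\lesssim|m\cdot v|,\qquad\forall m\in\{-2,\dots,2\}^M\setminus\{0\}.
\end{equation}

\emph{Step 3: a smooth curve.} Take a smooth simple closed curve that meets $[-1,2]\times[-1,1]$ exactly in $[-1,2]\times\{0\}$. Modify it away from this rectangle, by Lemma~\ref{l prescribe}, so that its lift is closed. Call the result $c^0$; it does not depend on $M$, and its lift is embedded modulo $Y$. For $j=1,\dots,M$, replace the segment $[\frac{j-1}M,\frac jM]\times\{0\}$ by a copy of $\kappa_{u_j}$ scaled by $1/M$. We obtain a closed curve $c^1$.

Let $\gamma$ be, for the moment, the lift of $c^1$ through the identity. It is closed and satisfies $\gamma(b_j)=\gamma(a_j)+v_j$. Its length is bounded independently of $M$, and all the $\gamma_k$ lie in a bounded set independent of $M$. Let $U_j\ni a_j$ and $U_j'\ni b_j$ parametrize the two branches at the $j$-th contact over $|x|<\epsilon/M$, for a small fixed $\epsilon$. Denote by $\bar\gamma$ the projection of $\gamma$ to $X/Y$. We claim that
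\begin{equation}\label{e E1}
|t-t'|\lesssim|\bar\gamma(t)-\bar\gamma(t')|,\quad\text{unless $(t,t')$ or $(t',t)$ lies in some $U_j\times U_j'$.}
\end{equation}
If $t$ and $t'$ belong to the same copy of some $\kappa_u$, this follows from Step~1, compactness, and scaling. If both lie outside the copies, it follows from the same property of $c^0$. In the remaining cases we already have $|t-t'|\lesssim|c^1(t)-c^1(t')|$, because each copy is straight near its ends and otherwise stays inside its own square.

\emph{Step 4: an algebraic curve.} Near each double point choose coordinates in which $c^1$ is $\{y^2=x^{2\nu}\}$; at a contact we use rescaled Cartesian ones. Colour the complement of $c^1$ by the parity of the winding number, and glue local equations whose signs follow the colouring. We get a smooth function $F$ whose zero set is the image of $c^1$, with $\df F\neq0$ at simple points and $F=\pm(y^2-x^{2\nu})$ near double points.

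The contacts cut $c^1$ into $2M$ arcs, each containing a flexible arc of simple points. To first order, only the normal component of a variation affects $S$. So there are smooth functions $H_i$, supported near these flexible arcs, with the following property. Setting $F_\lambda:=F+\sum\lambda_iH_i$, the map that sends $\lambda$ to the values of $S$ on the $2M$ arcs of $\{F_\lambda=0\}$ is a local diffeomorphism at $0$ onto the corresponding product of cosets of $[X,X]$.

Approximate $F$ and the $H_i$, in $C^{20}$ on a large disc, by polynomials with the same $10$-jets at the double points. Let $P_\lambda$ be the resulting approximation of $F_\lambda$. Near a double point the zeros of $P_\lambda$ satisfy $|y|\leq2|x|^\nu$. After the substitution $y=x^\nu z$, the function $P_\lambda/x^{2\nu}$ is smooth and $C^2$-close to $\pm(z^2-1)$. Hence the zero set there consists of two smooth branches
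\begin{equation}\label{e branches}
y=x^\nu z_\pm(x),\qquad\text{with $z_\pm$ close to $\pm1$ in $C^1$,}
\end{equation}
and $|\partial_yP_\lambda|\geq|x|^\nu$ along them. Elsewhere the implicit function theorem applies. So, for $\lambda$ in a small closed ball, $\{P_\lambda=0\}$ has a component that is a closed immersed curve. It depends continuously on $\lambda$ and is uniformly $C^1$-close to $\{F_\lambda=0\}$.

If the approximation is fine enough, Brouwer's theorem gives $\lambda$ for which the $2M$ arcs of this curve have the same values of $S$ as those of $c^1$. Let $c$ be this curve, $\gamma$ its lift, and $P:=P_\lambda$. Then (a) holds. With $M$ fixed, we can take $c$ as $C^1$-close to $c^1$ as we like. Therefore \eqref{e E1} persists, and (b) follows.

We also have
\begin{equation}\label{e E2}
|\gamma(t')-\gamma(t)-v_j|\lesssim|c(t')-c(t)|,\qquad\forall (t,t')\in U_j\times U_j'.
\end{equation}
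Indeed, let $x$ be the abscissa of $c(t')$, and let $t''\in U_j$ have the same abscissa. The horizontal curves $\gamma|_{U_j}$ and $\gamma|_{U'_j}-v_j$, parametrized by the abscissa, pass through the same point. By \eqref{e branches} their controls differ by $\lesssim|x|^3$. Thus $|\gamma(t')-v_j-\gamma(t'')|\lesssim x^4$. Again by \eqref{e branches}, both $x^4$ and $|t-t''|$ are $\lesssim|c(t')-c(t)|$.

\emph{Step 5: proof of} (d). Choose functions $\chi_j$ on the parameter circle with disjoint supports, $|\chi_j|\leq1$, $\Lip\chi_j\lesssim1$, $\chi_j=-1$ on $U_j$, and $\chi_j=1$ on $U_j'$. Set
\[
f_k(t):=\frac{\varepsilon_k}{N}\Big(1-\sum_j(-1)^{k_j}\chi_j(t)\Big)h(t).
\]
Then $\sum_k\varepsilon_kf_k=h$, and both $\sup|f_k|$ and $\Lip f_k$ are $\lesssim2^{-M}\Lip h$. Moreover, if $k_j=0$, then $f_k$ vanishes on $U_j'$ and $f_{k+e_j}$ vanishes on $U_j$.

Let $\Delta:=|\gamma_k(t)-\gamma_{k'}(t')|$. We claim that
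\begin{equation}\label{e lipf}
|f_k(t)-f_{k'}(t')|\lesssim(3/4)^M\Delta\Lip h.
\end{equation}
Suppose first that \eqref{e E1} applies. Then $|t-t'|\lesssim\Delta$, which settles the case $k=k'$. It also gives $|(k-k')\cdot v|\lesssim\Delta$. So for $k\neq k'$ we get $(2/3)^M\lesssim\Delta$ from \eqref{e dioph}, and the bound on $\sup|f_k|$ suffices. Suppose now that $(t,t')\in U_j\times U_j'$. If $k=k'+e_j$, both values vanish. Otherwise \eqref{e E2} and \eqref{e dioph} give $(2/3)^M\lesssim|(k'+e_j-k)\cdot v|\lesssim\Delta$, and we conclude as before.

By \eqref{e lipf}, the formula $f(\gamma_k(t)):=f_k(t)$ defines a function on the union of the $\gamma_k$. It has the required Lipschitz bound, since $\Delta$ is at most a constant times the Carnot-Carath\'eodory distance. Extend it to $X$ by McShane's lemma.
\end{proof}

\subsection{The loop}
From now on $M$ is a fixed prime, so large that
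\begin{equation}\label{e M}
2(4M+2)M^{C_0}\Big(\frac34\Big)^M\leq\frac1{4M^2}\quad\text{and}\quad\frac12\Big(\frac{N-2}M-4M-2\Big)\geq\frac N{3M}\geq3.
\end{equation}
The groups $G_s$ are those defined by the vectors of Proposition~\ref{p gear}. The \emph{gear} $k\in Q$ is the curve $\gamma_k$, oriented by $\varepsilon_k\dot c$. Let $Z\subset X$ be the union of the gears. The parameters $a_j,b_j$ are called \emph{contact parameters}. Properties (b) and (c) have the following consequences.
\begin{enumerate}[label=(G\arabic*)]
\item The gears are simple curves. They meet only at the \emph{contact points} $\gamma_k(b_j)=\gamma_{k+e_j}(a_j)$, where $k_j=0$. Exactly two gears pass through such a point, and their oriented directions agree there.
\item If $t\notin\{a_j,b_j\}$, the line $\gamma_k(t)+\R v_j$ meets $Z$ only at $\gamma_k(t)$ and $\gamma_{k\oplus e_j}(t)$.
\item If $t,t'$ are not contact parameters and $i\neq j$, the lines $\gamma_k(t)+\R v_i$ and $\gamma_{k'}(t')+\R v_j$ can meet only at a point of $Z$.
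\end{enumerate}

We choose a spanning tree $\mathcal T$ of $Q$. For each $k\neq0$ pick an index $j(k)$ with $k_{j(k)}=1$, and join $k$ to $k-e_{j(k)}$. Since $M$ is prime, the cyclic permutations of the coordinates act freely on the nonconstant $k$, and on these we make the choice equivariantly. Then $\mathcal T$ has at least $(N-2)/M$ edges in each direction, and every path in $\mathcal T$ has at most $2M+1$ vertices.

Splice the oriented gears at the contact points that correspond to the edges of $\mathcal T$. Since $\mathcal T$ is a tree, the result is a single closed horizontal curve $w$, which runs once through every gear. If $q$ factors through $\pi_j$, then
\begin{equation}\label{e closed}
\int q(w)\,\dot w=\sum_k\varepsilon_k\int q(\gamma_k)\,\dot c=0,
\end{equation}
because the terms $k$ and $k\oplus e_j$ cancel. By Lemma~\ref{l group}, \emph{the lift of $w$ to each $G_s$ is closed}.

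Given a norm, a \emph{half} of $w$ is an arc $\alpha$ of $w$ of length $\ell(w)/2$. We denote by $\bar\alpha$ the complementary arc, run backwards. By \eqref{e closed}, $\alpha$ and $\bar\alpha$ are $\infty$-equivalent. We set $g(k,t):=1$ if $\alpha$ runs along the gear $k$ at the parameter $t$, and $g(k,t):=-1$ otherwise; finitely many values of $t$ are disregarded. A gear is \emph{full} if $g(k,\cdot)\equiv1$ and \emph{empty} if $g(k,\cdot)\equiv-1$.

\begin{lemma}\label{l half}
For every norm and every half of $w$ we have $|\sum_kg(k,t)|\leq4M+2$. Moreover, for each $j$, at least $N/(3M)$ edges of $Q$ in direction $j$ join two full gears, and at least $N/(3M)$ join two empty gears.
\end{lemma}
\begin{proof}
Let $\Pi$ be the path of $\mathcal T$ between the two gears along which $w$ leaves the end-points of $\alpha$. Each component of $\mathcal T\setminus\Pi$ is attached to $\Pi$ by one edge. So $w$ runs through its gears in a single interval of time, whose interior contains no end-point of $\alpha$. Hence the gears of a component are all full or all empty.

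Let $m_0$ be the number of full gears outside $\Pi$ minus the number of empty ones. Then $|\sum_kg(k,t)-m_0|\leq2M+1$. Since $\alpha$ is a half, $\int\sum_kg(k,t)\|\dot c\|\,\df t=0$. Thus $|m_0|\leq2M+1$, and the first claim follows.

Among the edges of $Q$ in direction $j$ that are disjoint from $\Pi$, let $m_+$ join two full gears and let $m_-$ join two empty ones. The edges in direction $j$ partition $Q$, so $|2(m_+-m_-)-m_0|\leq2M+1$, and hence $|m_+-m_-|\leq2M+1$. Counting the edges of $\mathcal T$, we get $m_++m_-\geq(N-2)/M-(2M+1)$. We conclude by \eqref{e M}.
\end{proof}

\subsection{Minimality under all the constraints}
Given a half $\alpha$, we regard $Z$ as a finite graph whose vertices are the contact points and the end-points of $\alpha$. A \emph{rearrangement} of $\alpha$ is a path with the same initial and final points that runs through each edge of $\alpha$ once, in the same direction, and through no other edge. Rearrangements of $\bar\alpha$ are defined in the same way.

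\begin{prop}\label{p global}
Let $\|\cdot\|$ be a normalized norm, $\alpha$ a half of $w$, and $\eta$ a horizontal curve that is $\infty$-equivalent to $\alpha$, with $\ell(\eta)\leq\ell(\alpha)$. Then, up to reparametrization, $\eta$ is a rearrangement of $\alpha$ or of $\bar\alpha$.
\end{prop}
\begin{proof}
In this proof $c$ is parametrized so that $\|\dot c\|=1$, and $\theta(t)$ is the chosen sub-differential in the direction of $\dot c(t)$. The function $h(t):=\int_0^t\sum_kg(k,\cdot)$ is periodic, and $\Lip h\leq 4M+2$. Let $f$ be given by Proposition~\ref{p gear}(d). By \eqref{e M}, $f$ is $\frac1{4M^2}$-Lipschitz for the distance defined by $\|\cdot\|$. For almost every $t$ set
\[
u(k):=g(k,t)-\varepsilon_k(f\circ\gamma_k)'(t).
\]
This function on $Q$ has zero mean. By Lemma~\ref{l half},
\[
\max_k|u(k)|\leq1+\frac1{4M^2},\qquad\Big|\frac1N\sum_k(-1)^{k_j}u(k)\Big|\leq1-\frac1M+\frac1{4M^2},\quad\forall j.
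\]

Let $E_j$ be the operator that averages over the $j$-th coordinate. For every ordering $j_1,\dots,j_M$ of the coordinates we have
\[
u=\sum_{l=1}^M(1-E_{j_l})E_{j_{l-1}}\cdots E_{j_1}u.
\]
The $l$-th term is odd under $k\mapsto k\oplus e_{j_l}$ and is bounded by $\max|u|$. The last term has absolute value $|\frac1N\sum_k(-1)^{k_{j_M}}u(k)|$. Average over the $M$ cyclic orderings, in exactly one of which a given coordinate comes last. We obtain Borel functions $\varphi_j(k,t)$ such that
\begin{equation}\label{e flow}
u=\sum_j\varphi_j,\qquad\varphi_j(k\oplus e_j,t)=-\varphi_j(k,t),\qquad|\varphi_j|\leq1-\frac3{4M^2}.
\end{equation}
On the null set of $t$ where $u$ is undefined we put $\varphi_j:=0$.

Define a bounded Borel map $\omega_j:X/\R v_j\to V^*$ by
\[
\omega_j(\pi_j\gamma_k(t)):=\varepsilon_k\varphi_j(k,t)\,\theta(t)
\]
when $t$ is not a contact parameter, and by $\omega_j:=0$ elsewhere. It is well defined by (G2) and \eqref{e flow}. For a horizontal curve $\eta$ set
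\[
\Omega_\eta:=(f\circ\eta)'+\sum_j\omega_j(\pi_j\eta)\,\dot\eta.
\]
The integral of $\Omega_\eta$ depends only on the $\infty$-equivalence class of $\eta$.

By (G3), at a point outside $Z$ at most one of the $\omega_j\circ\pi_j$ is nonzero. Thus
\begin{equation}\label{e off}
\Omega_\eta\leq\Big(1-\frac1{2M^2}\Big)\|\dot\eta\|\qquad\text{a.e. on }\{\eta\notin Z\}.
\end{equation}
At almost every time at which $\eta=\gamma_k(t)\in Z$, we have $\dot\eta=\lambda\varepsilon_k\dot c(t)$ for some $\lambda\in\R$, and the chain rule applies to $f\circ\eta$. Thus
\begin{equation}\label{e on}
\Omega_\eta=\lambda\Big(\varepsilon_k(f\circ\gamma_k)'(t)+\sum_j\varphi_j(k,t)\Big)=\lambda g(k,t)\leq|\lambda|=\|\dot\eta\|.
\end{equation}
In particular $\int\Omega_\alpha=\ell(\alpha)$.

Now let $\eta$ be as in the statement, with constant speed. Then $\ell(\alpha)=\int\Omega_\eta\leq\ell(\eta)\leq\ell(\alpha)$, so $\Omega_\eta=\|\dot\eta\|>0$ almost everywhere. By \eqref{e off}, $\eta$ lies in $Z$. By \eqref{e on}, it follows the orientation of $w$ on the edges of $\alpha$, and the opposite orientation on the other edges. So it is a finite edge path.

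Let $\mu(k,t)$ be the multiplicity of $\eta$ at $\gamma_k(t)$ minus that of $\alpha$, both counted with sign relative to the orientation of $w$. By $\infty$-equivalence and (G2), $\mu(k,t)=\mu(k\oplus e_j,t)$ for all $j$. Hence $\mu$ depends only on $t$. Since $\eta$ and $\alpha$ have the same end-points, $\mu(k,\cdot)$ can jump only at contact points of the gear $k$. For every $t$ there is a $k$ such that $\gamma_k(t)$ is not a contact point. So $\mu$ is a constant integer. The edges of $\alpha$ give $1+\mu\geq0$, and the other edges give $\mu\leq0$. If $\mu=0$, then $\eta$ is a rearrangement of $\alpha$. If $\mu=-1$, it is a rearrangement of $\bar\alpha$.
\end{proof}

\subsection{Local minimality under finitely many constraints}\label{s local}
Let $\Phi$ be the set of unit tangent vectors of $c$ at its double points, with both signs. A norm is \emph{admissible} if it satisfies the conclusion of Lemma~\ref{l norms} for this $\Phi$.

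\begin{defi}
A \emph{route} is a path in $Z$ such that:
\begin{enumerate}[label=(\roman*)]
\item it always follows the orientation of the gears, or always the opposite one, and it covers no arc twice;
\item it passes through a contact point, and its end-points are distinct and lie above simple points of $c$;
\item for every $j$ there is an edge of $Q$ in direction $j$ such that the path runs along neither of its two gears.
\end{enumerate}
\end{defi}

\begin{lemma}\label{l dense}
Let $\mathcal K$ be the image of a route. Then $\bigcup_s\cP_s$ is dense in $C(\mathcal K)$.
\end{lemma}
\begin{proof}
Let $\mu$ be a signed measure on $\mathcal K$ that annihilates every $\cP_s$. Then $(\pi_i)_*\mu=0$ for all $i$. Fix $j$, and let $E$ be $\{a_j\}$, or $\{b_j\}$, or a Borel set containing no contact parameter. By (G2),
\[
\mu(\gamma_k(E))=-\mu(\gamma_{k\oplus e_i}(E)),\qquad\forall k\in Q,\ \forall i\neq j.
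\]
Let $k$ and $k\oplus e_j$ be two gears as in (iii). By (G1), the sets $\gamma_k(E)$ and $\gamma_{k\oplus e_j}(E)$ do not meet $\mathcal K$. Every vertex of $Q$ is joined to $k$ or to $k\oplus e_j$ by edges in directions other than $j$. So $\mu(\gamma_{k'}(E))=0$ for all $k'$. Hence $\mu=0$, and we conclude by the Hahn-Banach theorem.
\end{proof}

\begin{prop}\label{p local}
Let $\beta$ be a route, let $\|\cdot\|_n$ be admissible norms with length functionals $\ell_n$, and let $s_n\to\infty$. Let $\eta_n$ be horizontal curves, $s_n$-equivalent to $\beta$, that converge uniformly to $\beta$ after monotone reparametrizations. Then $\ell_n(\eta_n)\geq\ell_n(\beta)$ for infinitely many $n$.
\end{prop}
\begin{proof}
Assume that $\ell_n(\eta_n)<\ell_n(\beta)$ for all large $n$. We write $\eta$ for $\eta_n$. Constants are independent of $n$, and $o(1)$ refers to $n\to\infty$.

\emph{Step 0: coordinates.} Parametrize $\beta$ on $[0,\Lambda]$ by Euclidean arc-length, and prolong it slightly along its gears. Let $\beta_0$ be its projection to the plane, with unit tangent $T$ and unit normal $\nn$. By (a) and (G1), $\beta_0$ is of class $C^3$. Its image is contained in a real algebraic curve, so the angle of $T$ is piecewise monotone.

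We call $t_*$ a \emph{special time} if $\beta_0(t_*)$ is a double point of $c$. Its exponent $\nu\in\{1,4\}$ is the one in (a). Let $\theta(t)$ be the chosen sub-differential of $\|\cdot\|_n$ at $T(t)$. Its total variation is at most $C$. By admissibility, on $\{|t-t_*|\leq R\}$,
\begin{equation}\label{e var}
\text{$T$ and $\theta$ have variation at most }
\begin{cases}CR&\text{at a node,}\\ CR^3&\text{at a contact.}\end{cases}
\end{equation}
Passing to a subsequence, we assume that $\|\cdot\|_n$ converges to a norm $\|\cdot\|$, and that $\theta(t_*)$ converges for every special time.

Parametrize $\eta$ by Euclidean arc-length $\sigma$. For large $n$ its projection to the plane can be written as
\[
\beta_0(t(\sigma))+y(\sigma)\,\nn(t(\sigma)),
\]
where $(t,y)$ goes from $(0,0)$ to $(\Lambda,0)$, $|\dot t|\leq2$, and $\dot y=\langle\nn,\dot\eta\rangle$. Uniformly in $\sigma$, we have $y=o(1)$, the function $t(\sigma)$ is within $o(1)$ of a nondecreasing function, and $\eta(\sigma)$ is within $o(1)$ of $\beta(t(\sigma))$. Set
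\[
p(\sigma):=P(\eta(\sigma)),\qquad I:=\int p^2\,\df\sigma=o(1).
\]
Let $\rho>0$ be small, with $\rho^5\geq I$.

\emph{Step 1: a partition.} Cut $[0,\Lambda]$ at the midpoints between consecutive special times, and cut $\eta$ when $t(\sigma)$ first reaches these values. Consider one piece, with special time $t_*$. For $t<t_*$, let $\sigma_t$ be the first time in the piece at which $t(\sigma)=t$. For $t>t_*$, let it be the last one. Then $t\mapsto\sigma_t$ is increasing.

By (a) and Taylor's formula there is $\delta>0$ such that, for $t$ in a neighbourhood of the piece,
\begin{equation}\label{e nondeg}
|P(\beta_0(t)+y\nn(t))|\geq\delta|t-t_*|^\nu|y|\qquad\text{whenever }|y|\leq\delta|t-t_*|^\nu.
\end{equation}
We claim that, for a suitable constant $C_1$,
\begin{equation}\label{e rightbranch}
|t-t_*|\geq C_1\rho^{1/\nu}\quad\Longrightarrow\quad|y(\sigma_t)|\leq\delta|t-t_*|^\nu.
\end{equation}
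Suppose that the conclusion fails, say with $t>t_*$; the other case is symmetric. After $\sigma_t$ and until the end of the piece, we have $t(\sigma)\geq t$. At the end of the piece $y=o(1)$. So at some time in between $|y|=\frac\delta2d^\nu$, where $d:=t(\sigma)-t_*\geq t-t_*$. By \eqref{e nondeg}, we have $|p|\geq d^{2\nu}/C$ during an interval of time of length $d^\nu/C$. Hence $d^{5\nu}\leq CI\leq C\rho^5$, which proves \eqref{e rightbranch}.

By the area formula, $\int_0^\Lambda p(\sigma_t)^2\,\df t\leq2\rho^5$. So every interval of length $\rho$ contains a $t$ with $|p(\sigma_t)|\leq2\rho^2$. We can therefore choose a partition $0=t_1<\dots<t_l=\Lambda$ with the following properties. Its points lie outside the windows $\{|t-t_*|<C_1\rho^{1/\nu}\}$. Its intervals have length at most $C\rho$, except those containing a contact time, which have length at most $C\rho^{1/4}$. Finally, by \eqref{e nondeg} and \eqref{e rightbranch}, the numbers $y_i:=y(\sigma_{t_i})$ satisfy
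\begin{equation}\label{e yi}
y_1=y_l=0,\qquad|y_i|\leq C\rho^2|t_i-t_*|^{-\nu},
\end{equation}
where $t_*$ is the special time of the piece containing $t_i$.

\emph{Step 2: the length that can be saved.} Set $\theta_i:=\theta(t_i)$, and $\vartheta(\sigma):=\theta_i$ for $\sigma\in[\sigma_{t_i},\sigma_{t_{i+1}})$. Summation by parts gives
\[
\ell_n(\beta)-\int\vartheta\,\dot\eta=\sum_i\int_{t_i}^{t_{i+1}}(\theta(t)-\theta_i)T(t)\,\df t+\sum_iy_i(\theta_i-\theta_{i-1})\nn(t_i).
\]
Since $(\theta(t)-\theta_i)T(t_i)\leq0$, the integrand in the first sum is at most $|\theta(t)-\theta_i|\,|T(t)-T(t_i)|$. The intervals of length at most $C\rho$ contribute at most $C\rho^2$ in total. By \eqref{e var}, an interval containing a contact time contributes at most $C(\rho^{1/4})^{1+3+3}=C\rho^{7/4}$.

In the second sum, group the terms for which $|t_i-t_*|\in[R,2R)$, with $R$ dyadic and $R\geq\rho^{1/\nu}/C$. By \eqref{e var} and \eqref{e yi}, a group contributes at most $C\rho^2$ near a node and at most $C\rho^2/R$ near a contact. The total is at most $C\rho^2|\log\rho|+C\rho^{7/4}$. Therefore
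\[
\int\vartheta\,\dot\eta\geq\ell_n(\beta)-C\rho^{7/4}.
\]
Recall that $\vartheta\dot\eta\leq\|\dot\eta\|_n$. If $I=0$, letting $\rho\to0$ gives $\ell_n(\eta)\geq\ell_n(\beta)$, against our assumption. So $I>0$, and from now on $\rho:=I^{1/5}$. We obtain
\begin{equation}\label{e W}
W:=\int\big(\|\dot\eta\|_n-\vartheta\dot\eta\big)\,\df\sigma\leq CI^{7/20}.
\end{equation}

\emph{Step 3: the constraint.} We claim that
\begin{equation}\label{e constraint}
\int p^2\,\vartheta\dot\eta\,\df\sigma=o(I).
\end{equation}
Choose a Lipschitz covector field $\omega_0(t)$ such that $\omega_0(t)T(t)=\|T(t)\|$ for all $t$, and $\omega_0(t_*)=\lim_n\theta(t_*)$ at special times. The route can visit a point of $X$ twice only at a contact point, and then with the same tangent. So $\omega_0$ defines a continuous map on the image $\mathcal K$ of $\beta$.

Fix $\epsilon>0$. By Lemma~\ref{l dense} there is a map $\omega:X\to V^*$, with coefficients in some $\cP_s$, that is $\epsilon$-close to $\omega_0$ on $\mathcal K$. For large $n$ the coefficients of $P^2\omega$ are in $\cP_{s_n}$. Since $P$ vanishes along $\beta$,
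\begin{equation}\label{e zero}
\int p^2\,\omega(\eta)\dot\eta\,\df\sigma=0.
\end{equation}

For $\sigma\in[\sigma_{t_i},\sigma_{t_{i+1}}]$ we have $t:=t(\sigma)=t_i+o(1)$, and thus $(\theta_i-\omega_0(t))T(t)=o(1)$. Put $\zeta_i(t):=(\theta_i-\omega_0(t))\nn(t)$. By \eqref{e var}, if $t$ is within $\epsilon$ of a special time, then $|\zeta_i(t)|\leq C\epsilon+o(1)$. Let $\chi(t)\in[0,1]$ be a smooth function that vanishes within $\epsilon/2$ of the special times and equals $1$ at distance at least $\epsilon$ from them. Then
\begin{equation}\label{e split}
\big|\vartheta\dot\eta-\omega(\eta)\dot\eta-\chi(t)\zeta_i(t)\,\dot y\big|\leq C\epsilon+o(1),
\end{equation}
with $C$ independent of $\epsilon$.

It remains to integrate $\chi\zeta_ip^2\,\df y$. Let $\Psi(t,y):=\int_0^yP(\beta_0(t)+y'\nn(t))^2\,\df y'$. Since $P\circ\beta_0=0$, we have $|\Psi|+|\partial_t\Psi|\leq C|y|^3$. On the support of $\chi$, we have $|y|\leq C_\epsilon|p|$ by \eqref{e nondeg}, and $|y_i|\leq C_\epsilon\rho^2$ by \eqref{e yi}. Along $\eta$,
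\[
\chi\zeta_i\,p^2\,\df y=\df(\chi\zeta_i\Psi)-\partial_t(\chi\zeta_i\Psi)\,\df t.
\]
Summed over $i$, the exact terms contribute at most $C\sum_i\chi(t_i)|\theta_i-\theta_{i-1}||y_i|^3\leq C_\epsilon\rho^6=o(I)$. The other terms contribute at most $C_\epsilon\max|y|\int p^2\,\df\sigma=o(I)$. Together with \eqref{e zero} and \eqref{e split}, this bounds the absolute value of the integral in \eqref{e constraint} by $(C\epsilon+o(1))I$. Since $\epsilon$ is arbitrary, the claim follows.

\emph{Step 4: the length that is wasted.} Let $B:=\max|p|$. The function $p$ is $C$-Lipschitz and vanishes at the initial time, so $B^3\leq CI$. The integrand in \eqref{e W} is nonnegative, and $\|\dot\eta\|_n\geq\frac12$. By \eqref{e constraint}, for large $n$,
\[
W\geq\frac1{B^2}\int p^2\big(\|\dot\eta\|_n-\vartheta\dot\eta\big)\,\df\sigma\geq\frac{I}{4B^2}\geq\frac{I^{1/3}}C.
\]
This contradicts \eqref{e W}, because $0<I\to0$ and $\frac7{20}>\frac13$.
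\end{proof}

\subsection{Proof of Theorem~\ref{t main}}
\begin{proof}[Proof of Theorem~\ref{t main}]
We claim that for all large $s$ and all admissible norms, every half of $w$ lifts to a length-minimizing curve in $G_s$.

Suppose not. Then there are $s_n\to\infty$, admissible norms $\|\cdot\|_n$, halves $\alpha_n$ of $w$ for these norms, and horizontal curves $\eta_n:[0,1]\to X$ of constant speed, such that $\eta_n$ is $s_n$-equivalent to $\alpha_n$ and
\begin{equation}\label{e shorter}
\ell_n(\eta_n)<\ell_n(\alpha_n).
\end{equation}
After passing to a subsequence, the norms converge to a normalized norm, the arcs $\alpha_n$ converge to a half $\alpha$ for that norm, and the $\eta_n$ converge uniformly to a horizontal curve $\eta$. The controls converge weakly, so $\eta$ is $\infty$-equivalent to $\alpha$ and has speed at most $\ell(\alpha)$. By Proposition~\ref{p global}, $\eta$ is a rearrangement of $\alpha$ or of $\bar\alpha$. In the second case we reverse the orientation of $w$ and replace $\alpha_n$ by $\bar\alpha_n$, which is $\infty$-equivalent to $\alpha_n$ and has the same length. So we may assume that $\eta$ is a rearrangement of $\alpha$.

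Prolong $\alpha$ slightly at both ends to an arc $\alpha^+$ of $w$ whose end-points lie above simple points of $c$. We can do so using at most two further gears. Let $\beta$ be obtained from $\alpha^+$ by replacing $\alpha$ with $\eta$. By Lemma~\ref{l half} and \eqref{e M}, $\beta$ is a route. It covers the same arcs as $\alpha^+$, in the same directions. So it is $\infty$-equivalent to $\alpha^+$ and has the same length for every norm.

For large $n$ the arc $\alpha^+$ contains $\alpha_n$. Let $\eta_n^+$ be obtained from $\alpha^+$ by replacing $\alpha_n$ with $\eta_n$. Then $\eta_n^+$ is $s_n$-equivalent to $\beta$, it converges uniformly to $\beta$ after reparametrization, and $\ell_n(\eta_n^+)<\ell_n(\beta)$ by \eqref{e shorter}. This contradicts Proposition~\ref{p local} and proves the claim.

Fix such an $s$, set $G:=G_s$, and denote again by $w$ a lift of $w$ to $G$, which is closed by \eqref{e closed}. Any two points of a circle lie in a common half. Hence $w$ is an isometric circle for every admissible norm. For an arbitrary norm $\|\cdot\|$, Lemma~\ref{l norms} gives $A\in\GL(V)$ such that $v\mapsto\|Av\|$ is admissible. By Lemma~\ref{l group}, $A$ extends to an automorphism of $G$, which is an isometry from the distance of this admissible norm to the distance of $\|\cdot\|$. So $A\circ w$ is an isometric circle. The lattice $\Gamma$ is provided by Lemma~\ref{l group}.
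\end{proof}

\subsection{Proof of Theorem~\ref{t qi}}
We use a form of metric differentiation. The argument follows Kirchheim \cite{Kir} and Pauls \cite{Pau}; see \cite{CF} for a related statement on stationary metrics. We denote by $\delta_\lambda$ the dilations of $G$.

\begin{lemma}\label{l tangent}
Let $d'$ be a geodesic distance on $G$ that is biLipschitz equivalent to a Carnot-Carath\'eodory distance $d$. Then there are $x_0\in G$ and a sequence $\lambda\to0$ along which the distances
\[
d'_\lambda(x,x'):=\lambda^{-1}d'(x_0\,\delta_\lambda x,\ x_0\,\delta_\lambda x')
\]
converge locally uniformly to the Carnot-Carath\'eodory distance of some norm on $V$.
\end{lemma}
\begin{proof}
For rational $v\in V$, rational $\epsilon>0$ and $q\geq0$, and $n\in\mathbb N$, consider the closed set $E$ of the points $x$ such that
\begin{equation}\label{e diff}
\big|d'(x,x\exp(tv))-q|t|\big|\leq\epsilon|t|
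\end{equation}
whenever $|t|\leq1/n$. Lipschitz curves have a metric derivative almost everywhere. So, by Fubini's theorem, for fixed $v$ and $\epsilon$ these sets cover almost all of $G$. By the Lebesgue density theorem, we can choose $x_0$ that is covered for all $v$ and $\epsilon$, and that is a density point of each of the sets $E$ containing it.

By the Arzel\`a-Ascoli theorem, along a sequence $\lambda\to0$ the $d'_\lambda$ converge to a geodesic distance $d''$ that is biLipschitz equivalent to $d$. If $x_0\in E$, the sets $\delta_{1/\lambda}(x_0^{-1}E)$ become dense in $G$. Hence \eqref{e diff} holds for $d''$, for all $x\in G$ and all $t\in\R$. Letting $\epsilon\to0$ and using continuity in $v$, we find a function $\|\cdot\|$ on $V$, comparable to $|\cdot|$, such that
\[
d''(x,x\exp(tv))=|t|\,\|v\|,\qquad\forall x\in G,\ \forall v\in V,\ \forall t\in\R.
\]
By Pansu's differentiability theorem \cite{Pan89}, a Lipschitz curve $\eta$ satisfies $d\big(\eta(t+h),\eta(t)\exp(h\dot\eta(t))\big)=o(h)$ for almost every $t$. So its length for $d''$ is $\int\|\dot\eta\|$. Since $d''$ is geodesic, it is the infimum of these integrals. Finally, $\|\cdot\|$ is a norm: subadditivity follows from the triangle inequality for $d''$ and from $(\exp(v/n)\exp(v'/n))^n\to\exp(v+v')$.
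\end{proof}

\begin{proof}[Proof of Theorem~\ref{t qi}]
By Pansu's theorem \cite{Pan83}, every asymptotic cone of a Cayley graph of $\Gamma$ is isometric to $G$ with the Carnot-Carath\'eodory distance of some norm. By Theorem~\ref{t main} it contains an isometric circle.

Let $\mathcal Y$ be a geodesic space quasi-isometric to $\Gamma$. An asymptotic cone of $\mathcal Y$ is geodesic and biLipschitz equivalent to $G$, so it is isometric to $(G,d')$ with $d'$ as in Lemma~\ref{l tangent}. By that lemma and Theorem~\ref{t main}, for all $n$ and all $K>1$ this cone contains a $K$-biLipschitz copy of an $n$-gon of some side. By the definition of asymptotic cone, $\mathcal Y$ then contains $K^2$-biLipschitz copies of $n$-gons of arbitrarily large side. By Theorem~\ref{t hoda}, $\mathcal Y$ is not strongly shortcut.
\end{proof}

\section{Some examples}
\subsection{Groups of higher rank}
Unavoidable circles are not special to rank two.

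\begin{prop}
For every $n\geq1$, the Carnot group $G\times\R^n$ contains an isometric circle for every norm on its first stratum $V\oplus\R^n$. In particular, $\Gamma\times\mathbb Z^n$ is not strongly shortcut.
\end{prop}
\begin{proof}
Equip $V$ with the quotient norm, so that the projection $G\times\R^n\to G$ is $1$-Lipschitz. Let $A\circ w$ be the isometric circle given by Theorem~\ref{t main}. For $v\in V$, let $\psi(v)$ be the element of least Euclidean norm among the $z\in\R^n$ that minimize $\|(v,z)\|$. The map $\psi$ is Borel, odd, and homogeneous. The curve with control $(A\dot w,\psi(A\dot w))$ projects onto $A\circ w$, with the same speed. It is closed, because its displacement in $\R^n$ is $\sum_k\varepsilon_k\int\psi(A\dot c)=0$. Hence it is an isometric circle. The last claim follows from \cite{Pan83} and Theorem~\ref{t hoda}.
\end{proof}

\subsection{Necessity of the automorphism in Theorem~\ref{t main}}
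The same loop works for all admissible norms, but no loop works for all norms.

\begin{prop}
No closed horizontal curve in $G$ is an isometric circle for every norm on $V$.
\end{prop}
\begin{proof}
Let $(x,y)$ be the coordinates of $V$, and let $d_\epsilon$ be the distance of the norm $\epsilon|x|+|y|$. The automorphism induced by $(x,y)\mapsto(\epsilon x,y)$ is an isometry from $d_\epsilon$ to $d_1$. As $\epsilon\to0$ it converges to the projection onto the $y$-axis. Hence $d_\epsilon(g,g')\to|y(g)-y(g')|$ for all $g,g'\in G$.

Suppose that a loop is an isometric circle for every $d_\epsilon$. In the limit, its coordinate $y$ gives an isometric embedding into $\R$ of a circle whose length is the total variation of $y$ along the loop. So $y$ is constant on the loop. By symmetry $x$ is constant too, and the loop is a point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF} M.~Cantrell and A.~Furman, \emph{Asymptotic shapes for ergodic families of metrics on nilpotent groups}, Groups Geom. Dyn. 11 (2017), 1307--1345.

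\bibitem{CHW} C.~H. Cashen, N.~Hoda, and D.~J. Woodhouse, \emph{Asymptotic cones of snowflake groups and the strong shortcut property}, Algebr. Geom. Topol. 25 (2025), 3429--3501.

\bibitem{CJ} Y.~Chitour, F.~Jean, R.~Monti, L.~Rifford, L.~Sacchelli, M.~Sigalotti, and A.~Socionovo, \emph{Not all sub-Riemannian minimizing geodesics are smooth}, preprint, 2025.

\bibitem{Cre} P.~Creutz, \emph{Rigidity of the Pu inequality and quadratic isoperimetric constants of normed spaces}, Rev. Mat. Iberoam. 38 (2022), 705--729.

\bibitem{Hod22} N.~Hoda, \emph{Shortcut graphs and groups}, Trans. Amer. Math. Soc. 375 (2022), 2417--2458.

\bibitem{Hod24} N.~Hoda, \emph{Strongly shortcut spaces}, Algebr. Geom. Topol. 24 (2024), 3291--3325.

\bibitem{HR} N.~Hoda and T.~Riley, \emph{Strong shortcuts, generating sets, and isometric circles in asymptotic cones}, arXiv:2410.21482.

\bibitem{Kir} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

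\bibitem{LD} E.~Le~Donne, \emph{Metric Lie groups}, Graduate Texts in Mathematics 306, Springer, 2025.

\bibitem{LP} E.~Le~Donne and N.~Paddeu, \emph{Escape from compact sets of normal curves in Carnot groups}, arXiv:2304.03205.

\bibitem{LS} W.~Liu and H.~J. Sussmann, \emph{Shortest paths for sub-Riemannian metrics on rank-two distributions}, Mem. Amer. Math. Soc. 118 (1995), no.~564.

\bibitem{Lor} G.~G. Lorentz, \emph{A problem of plane measure}, Amer. J. Math. 71 (1949), 417--426.

\bibitem{Mag} W.~Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. 40 (1939), 764--768.

\bibitem{Mon} R.~Montgomery, \emph{Abnormal minimizers}, SIAM J. Control Optim. 32 (1994), 1605--1620.

\bibitem{Pan83} P.~Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems 3 (1983), 415--445.

\bibitem{Pan89} P.~Pansu, \emph{M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.

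\bibitem{Pau} S.~D. Pauls, \emph{The large scale geometry of nilpotent Lie groups}, Comm. Anal. Geom. 9 (2001), 951--982.

\bibitem{Rag} M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{RSS} T.~Rossi, A.~J.~A. Schiavoni Piazza, and A.~Socionovo, \emph{Interior singularity and branching of geodesics in real-analytic sub-Riemannian manifolds}, arXiv:2603.23068.

\bibitem{Whe} G.~Wheeler, \emph{A simply connected nilpotent Lie group with a closed geodesic}, arXiv:2607.04678.

\end{thebibliography}

\end{document}
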